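\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ms}{{\rm ms}}
\newcommand{\Sym}{{\rm Sym}}
\def\et#1{\tilde{e}_{#1}}
\def\ft#1{\tilde{f}_{#1}}
\def\eps{\epsilon}

\begin{document}

\begin{center}
{\Large{\bf Non-existence of local crystals\\
for\\
plethysm and Kronecker products}}
\vspace{8mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small {\sc Abstract:}
The crystal approach to plethysm seeks a $\gl_n$ crystal structure on
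tableaux of tableaux. We prove that in general there is none whose
Kashiwara operators change one letter at a time.
This holds for $\Sym^b\Sym^a\C^n$ whenever $a,b\ge 3$ and $n\ge 7$,
so the higher rank analogue of Stanley's symmetric chain conjecture is false.
For large $n$ it also holds for almost every outer shape,
whenever the inner shape has at least four boxes.
The obstruction is a pair of linear inequalities between Kostka numbers.
The same method shows that the double crystal underlying the RSK
correspondence has no analogue for three dimensional arrays.}
\end{quotation}

\section{Introduction}\label{sec:intro}

The plethysm $s_\lambda[s_\mu]$ is the character of the
$\gl_n$ module $S^\lambda(S^\mu\C^n)$.
It is the generating function of {\em tableaux of tableaux},
that is, semistandard tableaux of shape $\lambda$ whose entries are
semistandard tableaux of shape $\mu$ \cite{BPW,COSSZ}.
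To find a combinatorial rule for its Schur expansion is
Problem 9 in Stanley's list \cite{St2}, and the same question for
Kronecker products is Problem 10.
A survey of the former is given in \cite{COSSZ}.

For ordinary tensor products such a rule comes from
crystal base theory \cite{K,KN}: one defines Kashiwara operators
on a set labeling a weight basis and counts the highest weight elements.
It is natural to look for a crystal structure on plethysm as well,
and this was the theme of the research group reported in \cite{SZ}.
Some requirement on the operators is needed to give the problem content,
because a crystal structure can be transported along any
weight preserving bijection.
The requirement studied here is the one satisfied by words, tableaux and
their tensor products: $\ft{i}$ turns a single letter $i$ into $i+1$.
We call such a crystal {\em local}.

For $n=2$ this is the usual form of the problem \cite{G,OSSZ}.
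A local crystal for $\Sym^b\Sym^a\C^2$ is the same thing as a
symmetric chain decomposition of the lattice $L(a,b)$ of Young diagrams
inside a rectangle. Its existence was conjectured by Stanley \cite{St1},
and decompositions are known for $\min(a,b)\le 6$.
See \cite{W} and the review in \cite{G}.
For arbitrary $n$, integer matrices carry a local double crystal
\cite{DK,vL}, from which one obtains crystals on symmetric matrices
\cite{Kw} and hence on $\Sym^b\Sym^2\C^n$.
The quantum group does not provide a general construction, since
braided symmetric powers can be smaller than the classical ones \cite{BZ}.
That failure already occurs for $\Sym^3\Sym^3\C^2$, which does have a
local crystal, so it does not decide the combinatorial question.

Here we answer the question in the negative.
Our first result (Theorem \ref{th:main}) is that for
$n\ge \ell(\lambda)+\ell(\mu)+5$ there is no local crystal for
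$s_\lambda[s_\mu]$ if $|\mu|\ge 3$ and all parts of $\lambda$ are at
least $3$, nor if $|\mu|\ge 4$ and $\lambda$ has three parts equal to $1$.
The last condition is met by almost all partitions of a large integer.
For symmetric powers of degree at least three we obtain a complete
answer: local crystals exist for all $n$ exactly when $|\mu|\le 2$
(Theorem \ref{th:sym}).

The smallest case of our argument is $\Sym^3\Sym^3\C^6$.
Its elements of weight $(2,1,2,1,2,1)$ are the five multisets
\begin{equation}\label{eq:five}
\begin{gathered}
\{135,\,135,\,246\},\qquad \{136,\,145,\,235\},\\
\{135,\,146,\,235\},\qquad \{135,\,145,\,236\},\qquad \{135,\,136,\,245\}.
\end{gathered}
\end{equation}
In any crystal structure, the commuting operators $\ft{1},\ft{3},\ft{5}$
extend these to five disjoint cubes with eight vertices each.
We will see that five such cubes cannot be built from one letter changes.

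Our second result concerns Kronecker coefficients, which are the
multiplicities in $\Sym^b(U\otimes V\otimes W)$.
The monomial basis of this module consists of three dimensional arrays.
An extension of the RSK correspondence to such arrays is studied in
\cite{AV}. We prove that they admit no local triple crystal, and we
determine all the degrees and numbers of tensor factors for which a
local crystal exists in every rank (Theorem \ref{th:kr}).
This does not affect the approach by bitableaux \cite{HW}, which uses only
two commuting crystal structures.

Both results come from a counting theorem about commuting moves on
matrices with three columns (Theorem \ref{th:ineq}).
We prove an inequality for each cube and sum it over all the cubes.
The sum involves only multiplicities that are known in advance.
This form of argument is familiar from Bell inequalities \cite{B,Me},
although no result of that subject is used.

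The counting theorem occupies section \ref{sec:cube}.
It is applied to plethysm and to arrays in section \ref{sec:app}.
In section \ref{sec:sum} we collect the conclusions and say what
is left open. The standard results that we quote are stated in
Appendix \ref{sec:cry}.

\section{Cube systems and their multiplicities}\label{sec:cube}

\subsection{Matrices with three columns}\label{ssec:mat}

Fix $m\ge 3$ and write $[m]=\{1,\ldots,m\}$.
For $\eps\in\{0,1\}^m$, let $\A_\eps$ be the set of $m\times 3$
matrices with entries $0,1$ whose $i$th row has sum $1+\eps_i$.
In each row exactly one entry differs from the other two.
Let $x_i\in\{1,2,3\}$ be its column.
This identifies $\A_\eps$ with $\{1,2,3\}^m$.

The {\em type} of $x\in\{1,2,3\}^m$ is the set partition of $[m]$ in
which $i$ and $j$ share a block if and only if $x_i=x_j$.
Let $\Pi_m$ be the set of types, namely the partitions of $[m]$ into
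at most three blocks. The formula
\begin{equation}\label{eq:pi}
|\Pi_r|=\frac{3^{r-1}+1}{2}
\end{equation}
holds for all $r\ge 1$, because the symmetric group ${\mathfrak S}_3$ acts
freely on the non-constant sequences. We need three simple observations.

\begin{enumerate}
\item[(a)] Two matrices in $\A_\eps$ have the same multiset of columns
if and only if they have the same type.

\item[(b)] Two columns are equal if and only if no $x_i$ points to either
of them. So the three columns are distinct unless the type has a single
block, in which case exactly two of them coincide.

\item[(c)] If $\eps_i=0$ and a $0$ in the $i$th row is changed into $1$,
then $x_i$ changes and the other $x_j$ do not. Indeed, the old $x_i$
points to the original $1$, and the new one to the remaining $0$.
\end{enumerate}

In view of (c), we call two types {\em $i$-adjacent} if they are the
types of sequences $x,x'\in\{1,2,3\}^m$ with $x_i\ne x'_i$ and
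$x_j=x'_j$ for all $j\ne i$. A type may be $i$-adjacent to itself.
We denote the $i$th unit vector by ${\bf u}_i$.

\begin{definition}\label{def:cs}
A {\em cube system} of dimension $m$ with multiplicities $(M,N)$ consists
of finite sets $X_\eps$ for $\eps\in\{0,1\}^m$, maps
$\pi:X_\eps\to\Pi_m$, and bijections
$F_i:X_\eps\to X_{\eps+{\bf u}_i}$ defined whenever $\eps_i=0$,
subject to the following conditions.
\begin{enumerate}
\item[(C1)] In each $X_\eps$, the type with one block has $M$ preimages
under $\pi$, and every other type has $N$ preimages.
\item[(C2)] $F_iF_j=F_jF_i$ on $X_\eps$ if $i\ne j$ and $\eps_i=\eps_j=0$.
\item[(C3)] $\pi(z)$ and $\pi(F_iz)$ are $i$-adjacent whenever $F_iz$ is defined.
\end{enumerate}
\end{definition}

\subsection{Structure of a single cube}\label{ssec:lift}

Consider a cube system. For $z\in X_{\bf 0}$ put
$z(\eps)=F_1^{\eps_1}\cdots F_m^{\eps_m}z$.
By (C2) we have $z(\eps+{\bf u}_i)=F_iz(\eps)$ whenever $\eps_i=0$.
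For each $\eps$, the map $z\mapsto z(\eps)$ is a bijection
$X_{\bf 0}\to X_\eps$. We call the family $(z(\eps))_\eps$ the
{\em cube} of $z$.

Condition (C3) labels the three columns separately on each edge of the
cube. The next lemma says that one labeling serves for the whole cube.
This is where $m\ge 3$ is needed.

\begin{lemma}\label{le:lift}
For each $z\in X_{\bf 0}$ there are elements
$y_i(0)\ne y_i(1)$ of $\{1,2,3\}$, for $i\in[m]$, such that
$\pi(z(\eps))$ is the type of $(y_1(\eps_1),\ldots,y_m(\eps_m))$
for every $\eps$.
\end{lemma}

\begin{proof}
Let $i\ne j$. By (C3), applying $F_k$ with $k\ne i,j$ does not affect
whether $i$ and $j$ share a block. Hence whether they share a block of
$\pi(z(\eps))$ depends only on $(\eps_i,\eps_j)$.
If they do, write $(i,\eps_i)\sim(j,\eps_j)$.
Declare also that $(i,\alpha)\sim(i,\beta)$ if and only if $\alpha=\beta$.
This defines a relation on the set of symbols $[m]\times\{0,1\}$.

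Fix $i$, take $\eps$ with $\eps_i=0$, and consider the $m+1$ symbols
\begin{equation}\label{eq:sym}
(i,0),\quad (i,1),\quad (j,\eps_j)\;\;(j\ne i).
\end{equation}
Let $x,x'$ be sequences that exhibit the $i$-adjacency of
$\pi(z(\eps))$ and $\pi(z(\eps+{\bf u}_i))$.
Give the symbols (\ref{eq:sym}) the values $x_i$, $x'_i$ and $x_j$,
respectively. Two of them are related exactly when their values agree.
So on (\ref{eq:sym}) the relation $\sim$ is an equivalence relation
with at most three classes. Any three symbols lie in a set of the form
(\ref{eq:sym}). Therefore $\sim$ is an equivalence relation on
$[m]\times\{0,1\}$.

It remains to show that $\sim$ has at most three classes in total,
since we can then number them and let $y_i(\alpha)$ be the number of the
class of $(i,\alpha)$.
Form the multigraph whose vertices are the classes and whose $i$th edge
joins the classes of $(i,0)$ and $(i,1)$.
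It has $m$ edges, no loops and no isolated vertices.
The preceding paragraph gives the following property.
\begin{enumerate}
\item[$(*)$] Given three different edges, the two ends of the first
together with one end of each of the other two are never four
distinct vertices.
\end{enumerate}
Suppose there are at least four vertices.
Take an edge $E$ with ends $p,q$, and two further vertices $r,s$.
Each of $r,s$ lies on an edge other than $E$.
By $(*)$, any edge through $r$ coincides with any edge through $s$.
Thus exactly one edge $E'$ meets $\{r,s\}$, and it joins $r$ to $s$.
Since $m\ge 3$ there is a third edge $E''$.
It avoids $r$ and $s$, and it has an end $t\ne p$.
The four vertices $r,s,p,t$ contradict $(*)$ for the edges $E',E,E''$.
\end{proof}

Choose such $y_i$ for every $z$, and set $Y_i=\{y_i(0),y_i(1)\}$.
Each $Y_i$ is a side of the triangle with vertices $1,2,3$.
For a non-empty subset $I\subset[m]$ define
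\begin{equation*}
a_I(z)=\Bigl|\,\bigcap_{i\in I}Y_i\,\Bigr|.
\end{equation*}
These numbers depend on the maps $F_i$, but their totals do not.

\begin{lemma}\label{le:sum}
If $|I|=k\ge 1$, then
\begin{equation}\label{eq:sum}
\sum_{z\in X_{\bf 0}}a_I(z)=2^k\Bigl(M+\frac{3^{m-k}-1}{2}\,N\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
An element of $\bigcap_{i\in I}Y_i$ amounts to a choice of
$(\eps_i)_{i\in I}$ for which all $y_i(\eps_i)$ with $i\in I$ are equal.
Hence $a_I(z)$ counts those $\eps$, among the $2^k$ vectors vanishing
outside $I$, for which $I$ is contained in a block of $\pi(z(\eps))$.
For a fixed $\eps$, the element $z(\eps)$ runs once through $X_\eps$.
Merging $I$ into one point identifies the types that have $I$ inside a
block with $\Pi_{m-k+1}$, and exactly one of them has a single block.
Now use (C1) and (\ref{eq:pi}).
\end{proof}

\subsection{Two inequalities}\label{ssec:ineq}

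We can now state the obstruction on which the rest of the paper is based.

\begin{theorem}\label{th:ineq}
The multiplicities of a cube system of dimension $m$ satisfy
\begin{equation*}
3M\le 2N\quad\hbox{if } m=3,\qquad\qquad N\le 3M\quad\hbox{if } m=4.
\end{equation*}
\end{theorem}

\begin{proof}
Let $m=3$. For three sides $Y_1,Y_2,Y_3$ of a triangle there are the
following possibilities.
\begin{center}
\begin{tabular}{l|cc}
 & $a_{12}+a_{13}+a_{23}$ & $a_{123}$\\\hline
all equal & 6 & 2\\
exactly two equal & 4 & 1\\
all different & 3 & 0
\end{tabular}
\end{center}
In every case
\begin{equation}\label{eq:b3}
a_{12}+a_{13}+a_{23}-2a_{123}\ge 2.
\end{equation}
Sum this over $X_{\bf 0}$, which has $M+4N$ elements.
By Lemma \ref{le:sum} we get
\begin{equation*}
12(M+N)-16M\ge 2(M+4N),
\end{equation*}
that is, $3M\le 2N$.

Let $m=4$. By inclusion and exclusion,
\begin{equation*}
\sum_{I\ne\emptyset}(-1)^{|I|-1}a_I=|Y_1\cup Y_2\cup Y_3\cup Y_4|\le 3.
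\end{equation*}
Sum this over $X_{\bf 0}$, which now has $M+13N$ elements.
By Lemma \ref{le:sum} the left hand side gives
\begin{equation*}
8(M+13N)-24(M+4N)+32(M+N)-16M=40N.
\end{equation*}
Thus $40N\le 3(M+13N)$, that is, $N\le 3M$.
\end{proof}

\begin{example}\label{ex:33}
Suppose that the multisets of three one row tableaux of length three,
in the letters $1,\ldots,6$, carry a $\gl_6$ crystal structure whose
operators change one letter.
Encode the tableau with entries $1+v_1,\,3+v_2,\,5+v_3$ by the column
$v\in\{0,1\}^3$. Let $X_\eps$ consist of the multisets of columns of
the matrices in $\A_\eps$.
Then $X_{\bf 0}$ is the list (\ref{eq:five}), whose members have the types
$123$, $1|2|3$, $1|23$, $2|13$ and $3|12$, in this order.
Here, as in the introduction, we consider only those elements of the
given weight in which every tableau contains one letter from each of
the pairs $\{1,2\},\{3,4\},\{5,6\}$.
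One letter changes within these pairs preserve this property.
So $\ft{1},\ft{3},\ft{5}$ give a cube system with $M=N=1$.
The left hand side of (\ref{eq:b3}) then has total $24-16=8$ over the five
cubes, whereas it must have total at least $10$.
Hence no such crystal structure exists.
\end{example}

\section{Local crystals}\label{sec:app}

\subsection{Tableaux of tableaux}\label{ssec:tt}

All crystals below are normal (see Appendix \ref{sec:cry}).
Let $\lambda,\mu$ be non-empty partitions, and let $\ell(\lambda)$ denote
the number of parts of $\lambda$.
Let $B(\mu)$ be the set of semistandard tableaux of shape $\mu$ with
entries in $[n]$, and fix any total order on it.
Let $B(\lambda[\mu])$ be the set of semistandard tableaux of shape
$\lambda$ with entries in $B(\mu)$.
For $T\in B(\lambda[\mu])$ we write $\ms(T)$ for the multiset of its
entries. The weight of $T$ is the sum of their weights.
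The character of $B(\lambda[\mu])$ is $s_\lambda[s_\mu](x_1,\ldots,x_n)$.

If the distinct members of a multiset occur $\nu_1,\nu_2,\ldots$ times,
then it equals $\ms(T)$ for exactly $K_{\lambda,\nu}$ elements $T$.
Here $K_{\lambda,\nu}$ is the Kostka number, which does not depend on the
order of the $\nu_j$.

\begin{definition}\label{def:loc}
A $\gl_n$ crystal structure on $B(\lambda[\mu])$ with the above weight
function is {\em local} if, whenever $\ft{i}T\ne 0$, the multiset
$\ms(\ft{i}T)$ is obtained from $\ms(T)$ by changing one letter $i$ into
$i+1$ in one of its members.
\end{definition}

The entries of $T$ may be rearranged in the outer shape in any way, and
the letter that changes need not be the one selected by the crystal
structure of $B(\mu)$.
If $\mu$ is a row or a column, a tableau in $B(\mu)$ is determined by its
weight. Locality then says only that each arrow replaces a single
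inner tableau.

\begin{theorem}\label{th:kos}
Let $m\in\{3,4\}$, $|\mu|\ge m$ and $|\lambda|\ge 3$.
Let $\kappa=(\kappa_1,\ldots,\kappa_k)$, $k\ge 1$, be non-negative integers
with sum $|\lambda|-3$, and let $n\ge 2m+\ell(\mu)+k-1$.
If $B(\lambda[\mu])$ has a local crystal structure, then
\begin{align}
3K_{\lambda,(\kappa,2,1)}&\le 2K_{\lambda,(\kappa,1,1,1)}
&&\hbox{if } m=3,\label{eq:k3}\\
3K_{\lambda,(\kappa,2,1)}&\ge K_{\lambda,(\kappa,1,1,1)}
&&\hbox{if } m=4.\label{eq:k4}
\end{align}
\end{theorem}

\begin{proof}
Let $c_1,\ldots,c_m$ be the first $m$ boxes of $\mu$, reading the rows
from the top and each row from left to right.
For $v\in\{0,1\}^m$ let $S_v$ be the tableau that has $2i-1+v_i$ in the
box $c_i$ and has $2m+r$ in every other box of the $r$th row.
For $1\le j\le k$ let $U_j$ be the tableau whose $r$th row is filled with
$2m+r$, except that the last box of the last row contains
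$2m+\ell(\mu)+j-1$.
These are pairwise distinct elements of $B(\mu)$, and
the $U_j$ contain no letter from $[2m]$.

Let $X_\eps$ be the set of $T\in B(\lambda[\mu])$ such that $\ms(T)$
consists of $\kappa_j$ copies of $U_j$ for each $j$, together with
$S_u,S_v,S_w$, where $u,v,w$ are the columns of a matrix in $\A_\eps$.
Let $\pi(T)$ be the type of this matrix.
By (a) and (b) in section \ref{ssec:mat}, condition (C1) holds with
\begin{equation*}
M=K_{\lambda,(\kappa,2,1)},\qquad N=K_{\lambda,(\kappa,1,1,1)}.
\end{equation*}

Put $F_i=\ft{2i-1}$, and let $T\in X_\eps$ with $\eps_i=0$.
The letter $2i-1$ occurs twice in $T$ and the letter $2i$ occurs once.
So $F_iT\ne 0$ by (A1).
The letter $2i-1$ occurs only in the boxes $c_i$ of $S_u,S_v,S_w$.
By locality, $F_i$ therefore changes a $0$ into $1$ in the $i$th row of
the matrix and leaves the $U_j$ alone.
Thus $F_iT\in X_{\eps+{\bf u}_i}$, and (C3) follows from (c).

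Conversely let $T'\in X_{\eps+{\bf u}_i}$.
By (A1), $T=\et{2i-1}T'$ is non-zero and $F_iT=T'$.
By locality, $\ms(T)$ is obtained from $\ms(T')$ by changing one letter
$2i$ into $2i-1$, so $T\in X_\eps$.
Hence $F_i:X_\eps\to X_{\eps+{\bf u}_i}$ is a bijection.
Finally (C2) holds by (A2).
We have constructed a cube system, and Theorem \ref{th:ineq} applies.
\end{proof}

For a suitable $\kappa$ both Kostka numbers can be read off at once.
This gives our main result.

\begin{theorem}\label{th:main}
Let $n\ge\ell(\lambda)+\ell(\mu)+5$.
There is no local crystal structure on $B(\lambda[\mu])$ in either of the
following cases.
\begin{enumerate}
\item[(i)] $|\mu|\ge 3$, and every part of $\lambda$ is at least $3$.
\item[(ii)] $|\mu|\ge 4$, and at least three parts of $\lambda$ equal $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\ell=\ell(\lambda)$. If the content of a semistandard tableau of
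shape $\lambda$ begins with $\lambda_1,\ldots,\lambda_h$, then its $r$th
row is filled with $r$ for every $r\le h$.

In case (i) take $m=3$ and
$\kappa=(\lambda_1,\ldots,\lambda_{\ell-1},\lambda_\ell-3)$.
The first $\ell-1$ rows are forced and a single row remains.
So $K_{\lambda,(\kappa,2,1)}=K_{\lambda,(\kappa,1,1,1)}=1$,
which violates (\ref{eq:k3}).

In case (ii) take $m=4$ and $\kappa=(\lambda_1,\ldots,\lambda_{\ell-3},0)$.
The first $\ell-3$ rows are forced and a column of three boxes remains.
So $K_{\lambda,(\kappa,2,1)}=0$ and $K_{\lambda,(\kappa,1,1,1)}=1$,
which violates (\ref{eq:k4}).

In both cases $2m+\ell(\mu)+k-1=\ell(\lambda)+\ell(\mu)+5$.
\end{proof}

Among the $p(b)$ partitions of $b$, exactly $p(b-3)$ have at least three
parts equal to $1$. The ratio $p(b-3)/p(b)$ tends to $1$ by the
Hardy--Ramanujan formula. In this sense case (ii) covers almost all
outer shapes. It includes all exterior powers of degree at least three.

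\begin{example}
Theorem \ref{th:kos} also excludes shapes outside (i) and (ii).
For $\lambda=(4,1)$ and $\kappa=(1,1)$ the two Kostka numbers are
$M=3$ and $N=4$, so (\ref{eq:k3}) fails.
On the other hand $\lambda=(2,1)$ has $M=1$ and $N=2$, and satisfies both
inequalities.
\end{example}

Only the properties (A1) and (A2) were used above. In particular,
no relation between $\ft{i}$ and $\ft{i+1}$ is involved.
Moreover the inequalities are homogeneous in $(M,N)$.
So Theorem \ref{th:main} remains true for a disjoint union of
finitely many copies of $B(\lambda[\mu])$, even if the operators may
pass from one copy to another.

\subsection{Symmetric powers}\label{ssec:sym}

For $\lambda=(b)$, an element of $B(\lambda[\mu])$ is simply a multiset of
$b$ tableaux. When $|\mu|=2$ these multisets are symmetric matrices.
Their crystal structure is known (see for instance \cite{Kw}), and we
include a short verification that it is local.

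\begin{proposition}\label{pr:two}
If $|\mu|\le 2$, then $B((b)[\mu])$ has a local crystal structure for all
$b$ and $n$.
\end{proposition}

\begin{proof}
For $\mu=(1)$ this is the crystal of one row tableaux.
Let $|\mu|=2$. Represent the tableau with entries $i,j$ by
$E_{ij}+E_{ji}$, where $E_{ij}$ is a matrix unit, and represent a multiset
by the sum over its members.
We obtain the symmetric non-negative integer matrices of total sum $2b$
whose diagonal is even if $\mu=(2)$, and zero if $\mu=(1,1)$.
Use the Burge correspondence in the first case and the RSK correspondence
in the second. By (A3) and (A5), our matrices correspond to the pairs
$(P,P)$, where $P$ has $2b$ boxes and all its rows, respectively columns,
have even length. Transport the crystal structure from these tableaux $P$.

Let $A$ and $A'$ correspond to $P$ and $\ft{i}P\ne 0$.
Passing through the pair $(\ft{i}P,P)$ and using (A4) twice, we find $j,k$
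with
\begin{equation*}
A'-A={\bf u}_j\,{}^t\!\beta+\beta\,{}^t{\bf u}_k,\qquad
\beta={\bf u}_{i+1}-{\bf u}_i.
\end{equation*}
As this matrix is symmetric, ${\bf u}_j-{\bf u}_k$ is a multiple of $\beta$.
So $j=k$ or $\{j,k\}=\{i,i+1\}$.
The latter gives $A'-A=E_{i+1,i+1}-E_{ii}$, which is impossible because
both diagonals are even.
Hence $j=k$, and one member with entries $i,j$ is replaced by the one with
entries $i+1,j$.
\end{proof}

Together with Theorem \ref{th:main} (i), this proves

\begin{theorem}\label{th:sym}
Let $b\ge 3$. The set $B((b)[\mu])$ has a local $\gl_n$ crystal structure
for every $n$ if and only if $|\mu|\le 2$.
In particular, the monomial basis of $\Sym^b\Sym^a\C^n$ has no local
crystal structure if $a,b\ge 3$ and $n\ge 7$.
\end{theorem}

For $a=b=3$ the failure already occurs at $n=6$, by Example \ref{ex:33}.

\subsection{Arrays and Kronecker products}\label{ssec:kr}

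Let $\M_b$ be the set of multisets of $b$ points in
$[n_1]\times\cdots\times[n_d]$, or equivalently, of $d$ dimensional arrays
of non-negative integers with sum $b$.
It labels the monomial basis of
$\Sym^b(\C^{n_1}\otimes\cdots\otimes\C^{n_d})$, and so has a weight
function for $\gl_{n_1}\oplus\cdots\oplus\gl_{n_d}$.
We call a crystal structure with this weight function {\em local} if the
operator $\ft{i}$ of the $k$th summand always acts by changing the $k$th
coordinate of one point from $i$ to $i+1$.
For $d=3$, the highest weight elements of such a crystal would be counted
by the Kronecker coefficients.

\begin{theorem}\label{th:kr}
Suppose $n_1,\ldots,n_d\ge 3$. Then $\M_b$ has a local crystal structure
if and only if $b\le 2$ or $d\le 2$.
For $b\le 3$ it is enough to assume $n_1,\ldots,n_d\ge 2$.
\end{theorem}

\begin{proof}
Let $b,d\ge 3$, and suppose there is a local crystal structure. Put
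\begin{equation*}
S_v=(1+v_1,\,1+v_2,\,1+v_3,\,1,\ldots,1)\quad(v\in\{0,1\}^3),\qquad
U=(3,3,3,1,\ldots,1).
\end{equation*}
Let $X_\eps$ be the set of multisets made of $b-3$ copies of $U$ and of
$S_u,S_v,S_w$, where $u,v,w$ are the columns of a matrix in $\A_\eps$.
For $k=1,2,3$ let $F_k$ be the operator $\ft{1}$ of the $k$th summand.
It cannot act on $U$. By (A1), (A2) and locality we obtain,
exactly as in the proof of Theorem \ref{th:kos},
a cube system of dimension $3$. It has $M=N=1$, contrary to
Theorem \ref{th:ineq}. For $b=3$ the point $U$ is not used.

Existence is clear for $b\le 1$ and for $d=1$, and it is the content of
(A4) for $d=2$. Let $b=2$. For $\{p,q\}\in\M_2$ let
$J=\{k\mid p_k\ne q_k\}$, and for $k\in J$ let $\sigma_k$ be the sign of
$q_k-p_k$. Order $J$ cyclically, and let $D$ be the set of $k\in J$ whose
sign differs from that of its predecessor in $J$.
Then $|D|$ is even, and $D$ is unchanged when $p$ and $q$ are exchanged.
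Let $t_k$ be the tableau with entries $p_k,q_k$, of shape $(1,1)$ if
$k\in D$ and of shape $(2)$ otherwise. This defines a weight preserving map
\begin{equation*}
\M_2\longrightarrow\bigsqcup_{D\subset[d],\ |D|\ {\rm even}}\;\,
\prod_{k\in D}B((1,1))\times\prod_{k\notin D}B((2)),
\end{equation*}
where the $k$th factor has entries in $[n_k]$.
It is a bijection. Indeed the $t_k$ determine $J\supset D$, and $D$
determines the signs up to a simultaneous reversal, which only exchanges
$p$ and $q$.

Transport the crystal structure from the right hand side.
An operator keeps $D$ and raises one letter of one $t_k$ by $1$.
If $k\in J$ both before and after, all the signs are kept, so only one of
$p_k,q_k$ changes. Otherwise $k$ enters or leaves $J$, and $k\notin D$.
Inserting or deleting a sign equal to its predecessor does not affect
$D$, so the other signs can again be kept.
The pair $(p_k,q_k)$ has two equal entries on one side of the move, and
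so it changes in exactly one entry. Thus the structure is local.
\end{proof}

\begin{example}
Take $d=3$ and $n_1=n_2=n_3=2$. The tensor product $\M_2\otimes\M_1$ of
local crystals again has operators that change one coordinate of one
point. Its elements are multisets of three points with one point marked.
Forgetting the mark gives a cube system with $(M,N)=(2,3)$.
So the first inequality of Theorem \ref{th:ineq} cannot be improved.
\end{example}

\section{Summary}\label{sec:sum}

Three or four commuting one letter operators force the inequalities of
Theorem \ref{th:ineq} on the multiplicities of the objects they act on.
For tableaux of tableaux these are the conditions (\ref{eq:k3}) and
(\ref{eq:k4}) on Kostka numbers. They rule out a local crystal for
$\Sym^b\Sym^a\C^n$ with $a,b\ge 3$ and $n\ge 7$, and for almost all
outer shapes when $|\mu|\ge 4$ and $n$ is large
(Theorems \ref{th:main} and \ref{th:sym}).
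For arrays they show that local crystals stop at two tensor factors or at
degree two (Theorem \ref{th:kr}).
A general crystal rule for plethysm or Kronecker coefficients on these
bases must therefore use operators that change several letters at once.

Our results do not exclude operators of that kind, or combinatorial rules
of a different nature. Nor do they decide every pair of shapes.
For instance, the inequalities say nothing about $\lambda=(2)$ or
$\lambda=(2,1)$. Finally, the argument needs three mutually commuting simple
roots, so it does not apply to $\gl_n$ with $n\le 5$.
In particular it has no bearing on Stanley's conjecture itself, which is
the case $n=2$.

\appendix
\section{Crystals and the RSK correspondence}\label{sec:cry}

\subsection{Normal crystals}
Our references are \cite{KN,BS}.
The set $B(\nu)$ of semistandard tableaux of shape $\nu$ with entries in
$[n]$ carries the Kashiwara operators
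$\et{i},\ft{i}:B(\nu)\to B(\nu)\sqcup\{0\}$ for $1\le i<n$.
When non-zero, $\ft{i}$ changes one letter $i$ into $i+1$, and the choice
of this letter depends only on the positions of the letters $i$ and $i+1$.
A {\em normal} $\gl_n$ crystal is a finite set with a weight function and
operators $\et{i},\ft{i}$ that is isomorphic to a disjoint union of such
$B(\nu)$. For a direct sum of general linear Lie algebras one takes disjoint
unions of Cartesian products, each summand acting on its own factor.
Tensor products of normal crystals are normal, and each operator acts on
one of the two factors. A normal crystal has the following properties.

\begin{enumerate}
\item[(A1)] $\ft{i}T=T'$ if and only if $\et{i}T'=T$.
If $T$ has weight $(w_1,\ldots,w_n)$, then $\ft{i}T\ne 0$ when
$w_i>w_{i+1}$, and $\et{i}T\ne 0$ when $w_i<w_{i+1}$.

\item[(A2)] $\ft{i}\ft{j}=\ft{j}\ft{i}$ if $|i-j|\ge 2$.
Operators belonging to different summands also commute.
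\end{enumerate}

\subsection{The RSK and Burge correspondences}
The following facts are used only for the existence statements in
Proposition \ref{pr:two} and Theorem \ref{th:kr}.
The RSK correspondence \cite{Kn} and the Burge correspondence
(\cite{Bu} and \cite[A.4.1]{F}) are bijections $A\mapsto(P,Q)$ from
non-negative integer matrices to pairs of semistandard tableaux of equal
shape. The weights of $P$ and $Q$ are the column sums and the row sums of
$A$. Properties (A3) and (A4) hold for both.

\begin{enumerate}
\item[(A3)] Transposing $A$ exchanges $P$ and $Q$ \cite{Kn,F}.

\item[(A4)] Replacing $P$ by $\ft{i}P\ne 0$ adds $E_{j,i+1}-E_{j,i}$ to $A$
for some $j$. Replacing $Q$ by $\ft{i}Q\ne 0$ adds $E_{i+1,k}-E_{i,k}$ for
some $k$ \cite{DK,vL}.

\item[(A5)] Let $A$ be symmetric. Under the RSK correspondence, the trace of
$A$ is the number of columns of $P$ of odd length \cite{Kn}.
Under the Burge correspondence, the number of odd diagonal entries of $A$
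is the number of rows of $P$ of odd length \cite[Theorem 29]{PPS}.
\end{enumerate}

\end{document}
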